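\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\BS}{\mathbb S}
\newcommand{\bt}{\beta_1^{(2)}}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\title{Local limits of triangulated 3-spheres\\ and of embeddable Cayley complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a periodic triangulation of a simply connected open 3-manifold is a Benjamini--Schramm limit of bounded degree triangulations of $\BS^3$ if and only if the manifold is $\R^3$ or $\BS^2\times\R$. In particular, all periodic triangulations of hyperbolic 3-space are such limits. More generally, a Cayley complex with connected links and an invariant planar rotation system is a limit of finite simply connected 2-complexes embeddable in $\BS^3$ if and only if the first $\ell^2$-Betti number of its group vanishes.
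\end{abstract}

\section{Introduction}

We determine which periodic triangulations of simply connected 3-manifolds can appear around a typical vertex of a large triangulated 3-sphere. The answer depends only on the number of ends: a triangulation with one or two ends always appears, and one with infinitely many ends never does.

Here a connected, infinite, locally finite complex is \emph{periodic} if some group acts on it faithfully, with finite stabilisers and finitely many orbits of cells. To `appear' means to be a local limit in the sense of Benjamini and Schramm \cite{BS}. All our convergent sequences have uniformly bounded degrees. The manifolds in question are listed by the following result, in which the \emph{Cantor 3-sphere} is the complement of a tame Cantor set in $\BS^3$.

\begin{theorem}[{\cite[Theorem 1.1]{GK}}]\label{special}
A non-compact, simply connected 3-manifold with a properly discontinuous, co-compact group action is homeomorphic to $\R^3$, to $\BS^2\times\R$, or to the Cantor 3-sphere.
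\end{theorem}

\subsection{Local limits of $\BS^2$ and $\BS^3$}

One dimension lower the problem is well understood. Benjamini and Schramm \cite{BS} proved that local limits of finite planar graphs are recurrent. Angel, Hutchcroft, Nachmias and Ray \cite{AHNR} then characterised the simply connected limits of finite planar maps. In the periodic case these results read as follows.

\begin{theorem}[\cite{BS,AHNR}]\label{planar}
A periodic triangulation of the plane is a local limit of triangulations of $\BS^2$ if and only if it is amenable.
\end{theorem}

Thus Euclidean triangulations are limits of spheres, and hyperbolic ones are not.

Benjamini and Curien \cite{BC} extended the first of these results to higher dimensions under a geometric hypothesis: limits of graphs with uniform sphere packings in $\R^d$ are $d$-parabolic. Much less is known under a purely topological hypothesis. Lackenby and Souto have announced triangulations of $\BS^3$ whose dual graphs are expanders (see \cite{LZ}), but this does not say which limits occur. Brock and Dunfield \cite{BD} constructed hyperbolic integer \emph{homology} spheres converging to $\mathbb H^3$. We know of no earlier classification for $\BS^3$ itself, although we have not seen the problem posed in print in exactly this form. Our 3-dimensional counterpart of Theorem~\ref{planar} is

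\begin{theorem}\label{main}
Let $T$ be a periodic triangulation of a simply connected 3-manifold $M$. Then $T$ is a local limit of triangulations of $\BS^3$ if and only if $M$ is not the Cantor 3-sphere.
\end{theorem}

For example, let $T$ be the barycentric subdivision of the tessellation of $\mathbb H^3$ by right-angled dodecahedra. For every $r$ there is a triangulation of $\BS^3$ in which 99\% of the vertices see a ball of $T$ up to distance $r$, with a degree bound independent of $r$. Since $T$ is also a limit of its own finite quotients, local statistics cannot tell $\BS^3$ from a closed hyperbolic manifold. In particular, they cannot estimate the simplicial volume per simplex.

For the construction of the spheres, periodicity is not needed.

\begin{theorem}\label{aspherical}
Let $T$ be a local limit of triangulations of closed, connected, aspherical 3-manifolds. If $T$ is almost surely simply connected, then it is a local limit of triangulations of $\BS^3$.
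\end{theorem}

\subsection{Local limits of embeddable Cayley complexes}

Georgakopoulos and Kontogeorgiou \cite{GK}, building on work of Carmesin \cite{Car}, showed that discrete actions on simply connected 3-manifolds are encoded by Cayley complexes with an \emph{invariant planar rotation system}. This is a purely local structure, so it is well suited to the study of local limits. We use their correspondence to extend Theorem~\ref{main} to such complexes. We do not require the pre-chambers to be finite, so that manifolds with boundary come into play. We write $\bt(\Gamma)$ for the first $\ell^2$-Betti number of $\Gamma$.

\begin{theorem}\label{cayley}
Let $X$ be a simply connected simplicial 2-complex with connected links. Suppose that $X$ is periodic under a group $\Gamma$ and has a $\Gamma$-invariant planar rotation system. Then the following are equivalent:
\begin{enumerate}
\item\label{c1} $X$ is a local limit of finite simply connected 2-complexes embeddable in $\BS^3$;
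\item\label{c2} $X$ is a local limit of finite simplicial complexes $Y_n$ with $H_1(Y_n;\Q)=0$;
\item\label{c3} $\bt(\Gamma)=0$;
\item\label{c4} $\Gamma$ is virtually the fundamental group of a compact, orientable, prime 3-manifold with empty or toroidal boundary.
\end{enumerate}
\end{theorem}

Cayley complexes fit this setting after subdivision. Thus the theorem produces approximations for $\Z^3$, for $F_2\times\Z$ and for knot groups, and rules them out for $F_2$ and for hyperbolic surface groups. When the links are 3-connected, no rotation system has to be assumed.

\begin{corollary}\label{threeconn}
Let $X$ be a simply connected simplicial 2-complex with 3-connected links, periodic under $\Gamma$. Then $X$ satisfies \ref{c1} if and only if it has a planar rotation system and $\bt(\Gamma)=0$.
\end{corollary}

Simple connectivity cannot be dropped from \ref{c1}. Indeed, triangulate a handlebody of genus 2. The 2-skeleton of its universal cover is a limit of 2-skeleta of handlebodies, which embed in $\BS^3$, and yet $\bt(F_2)=1$. Asphericity cannot be dropped from Theorem~\ref{aspherical} either, as the Cantor 3-sphere shows.

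The hard implication is \ref{c3} $\to$ \ref{c1}, and the idea is as follows. As in \cite{GK}, we thicken $X$ into a 3-manifold with a $\Gamma$-action. We drill a short curve out of a large finite quotient, after which some finite cover fibres over the circle. We then take a long piece of the infinite cyclic cover and glue it to its mirror image. The monodromy of the second half undoes that of the first, so two \emph{fixed} handlebodies close the result up into a punctured 3-sphere. Long product regions between fixed end pieces were used to approximate $\mathbb H^3$ in \cite{BD}; see also \cite{PS}.

After the preliminaries of Section~\ref{prelim}, we carry out the thickening and prove \ref{c2} $\to$ \ref{c3} in Section~\ref{thick}. Section~\ref{bounded} supplies the tools that keep degrees bounded. The punctured spheres are built in Section~\ref{punct}, and turned into spheres and 2-complexes in Section~\ref{finish}. The proofs are assembled in Section~\ref{conc}.

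\section{Definitions and preliminary results}\label{prelim}

\subsection{Cellulations}

We work in the piecewise linear category. A \emph{complex} is a regular CW complex, and a \emph{cellulation} of a manifold is a decomposition of it as a complex. We write $|P|$ for the number of cells of $P$. Two cells are \emph{incident} if one is a proper face of the other, and distances between cells are measured in the resulting incidence graph. A complex has \emph{complexity at most $c$} if each cell is incident with at most $c$ others. For simplicial complexes, bounded complexity is the same as bounded degree.

We will often subdivide the cells of a subcomplex only. The remaining open cells are then kept, although their boundaries may have been subdivided.

Let $A$ be a simplicial subcomplex of $P$. To \emph{triangulate $P$ away from $A$} means to replace each cell outside $A$, in order of increasing dimension, by the cone over its boundary from a new vertex. The result is a simplicial complex containing $A$. Its complexity is bounded in terms of that of $P$.

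A \emph{punctured sphere} is a cellulation of $\BS^3$ with the interiors of finitely many, possibly zero, disjoint balls removed.

\subsection{Local limits}

Cells may carry colours from a fixed finite set, which isomorphisms must respect. Any cell created in one of our constructions receives one additional colour.

The \emph{$r$-ball} of a cell $x$ is the subcomplex generated by the cells at distance at most $r$ from $x$, rooted at $x$. A sequence of random rooted complexes of uniformly bounded complexity \emph{converges locally} to $T$ if, for every $r$, the law of the $r$-ball of the root converges to that in $T$. A finite complex is always rooted at a uniformly random cell. For simplicial complexes, using a uniformly random vertex gives an equivalent notion.

If $X$ is periodic under $\Gamma$, we root it in the orbit of $x$ with probability proportional to $1/|\Gamma_x|$, where $\Gamma_x$ is the stabiliser. Then $X/\Gamma_j$ converges locally to $X$ whenever the $\Gamma_j$ are nested, torsion-free, normal subgroups of finite index with trivial intersection.

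The following two facts are immediate, the second by a diagonal argument.
\begin{itemize}
\item[(L1)] Removing and adding $o(|P_n|)$ cells, while keeping the complexity bounded, does not change the local limit of a sequence $(P_n)$.
\item[(L2)] If $T_j$ converges to $T$, and each $T_j$ is a local limit of punctured spheres of complexity at most $C$, then so is $T$.
\end{itemize}

\begin{lemma}\label{covers}
Suppose that finite connected complexes $N_j$ converge locally to $T$, and that $T$ is almost surely simply connected. Let $N_j^*$ be any connected covering space of $N_j$, rooted at a lift of the root of $N_j$. Then $N_j^*$ converges locally to $T$.
\end{lemma}
\begin{proof}
Fix $r$ and $\delta>0$. There is an $R$ such that, with probability more than $1-\delta$, every loop in the $r$-ball of the root of $T$ contracts in its $R$-ball. The same then holds in $N_j$ for large $j$. On this event the $r$-ball of the root of $N_j$ lifts isomorphically to the $r$-ball of the root of $N_j^*$.
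\end{proof}

\subsection{Rotation systems}

We follow \cite{Car,GK}. A \emph{rotation system} $\sigma$ of a simplicial 2-complex $X$ assigns to each directed edge $e$ a cyclic order $\sigma_e$ of the triangles containing it, in such a way that reversing $e$ reverses $\sigma_e$. This gives a cyclic order of the edges at each vertex of each link graph. We call $\sigma$ \emph{planar} if, for each link, these orders come from an embedding in $\BS^2$. Every embedding of $X$ in $\BS^3$ induces a planar rotation system.

We call $\sigma$ \emph{$\Gamma$-invariant} if there is a homomorphism $\eta:\Gamma\to\Z_2$ such that each $g\in\Gamma$ maps $\sigma$ to itself when $\eta(g)=0$, and to its reverse when $\eta(g)=1$.

\subsection{3-manifolds and Betti numbers}

We use the Geometrization Theorem freely, together with the following results.

\begin{theorem}[Virtual fibering \cite{Agol,PW,WY,Wise}; see \cite{AFW}]\label{fibre}
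A compact, connected, orientable, irreducible 3-manifold whose boundary is a non-empty union of tori has a finite cover that fibres over the circle.
\end{theorem}

\begin{theorem}[Lott and L\"uck \cite{LL}]\label{LL}
Let $Q$ be a compact orientable 3-manifold with no spherical boundary component. If $Q$ is the connected sum of $r\geq1$ prime manifolds with infinite fundamental groups, then $\bt(\pi_1Q)=r-1-\chi(Q)$.
\end{theorem}

\begin{theorem}[Elek \cite{Elek}]\label{elek}
If a sequence $(Y_n)$ of finite simplicial complexes of bounded degree converges locally, then $b_1(Y_n)/|V(Y_n)|$ converges, where $b_1$ is the first rational Betti number.
\end{theorem}

\section{From Invariant Planar Rotation Systems to Compact 3-Manifolds}\label{thick}

Let $X$, $\Gamma$ and $\sigma$ be as in Theorem~\ref{cayley}. We recall the thickening used in \cite{Car} and \cite[\S3]{GK}, in a form that accommodates infinite pre-chambers.

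Take two oppositely directed copies of each triangle of $X$. Suppose that a directed triangle $f$ induces the direction $e$ on one of its edges, and that $f'$ follows $f$ in $\sigma_e$. Glue $f$, along this edge, to the copy of $f'$ that induces the opposite direction. This yields a cellulated surface $S$, whose components are the \emph{pre-chambers}, and a map $p:S\to X$ that is injective on each closed cell. Let $N(X)$ be the mapping cylinder of $p$, with a 3-cell attached to each spherical component of $S$. Its cells come in four colours:
\begin{itemize}
\item the simplices of $X$;
\item the cells $e$ of $S$;
\item the \emph{cylinder cells} $e\times(0,1)$;
\item the \emph{caps}, that is, the added 3-cells.
\end{itemize}

\begin{lemma}\label{thicken}
$N(X)$ is a simply connected 3-manifold with no spherical boundary component, and it is periodic under $\Gamma$.
\end{lemma}
\begin{proof}
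The mapping cylinder is clearly a manifold away from the vertices of $X$. The link of a vertex $v$ in it is obtained from the link graph of $v$ by attaching a disc along each facial walk determined by $\sigma$. As this graph is connected and $\sigma$ is planar, the result is a sphere. So the mapping cylinder is a 3-manifold with boundary $S$. It deformation retracts to $X$, and the caps do not change its fundamental group.

Let $g\in\Gamma$ send a directed triangle $f$ to $gf$ if $\eta(g)=0$, and to the reverse of $gf$ otherwise. As $\sigma$ is invariant, this defines an action on $S$ that commutes with $p$. It extends to the cylinder cells and the caps.
\end{proof}

\begin{lemma}\label{tower}
Let $N$ be a simply connected, cellulated 3-manifold with no spherical boundary component, periodic under $\Gamma$. Then $\Gamma$ has nested, torsion-free, orientation-preserving, normal subgroups $\Gamma_j$ of finite index with trivial intersection. Moreover, $N/\Gamma_j$ is prime with empty or toroidal boundary if and only if $\bt(\Gamma)=0$.
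\end{lemma}
\begin{proof}
The quotient of $N$ by the orientation-preserving subgroup of $\Gamma$ is a compact good orbifold. It is therefore finitely covered by a manifold \cite[Corollary 1.3]{BLP}, and so $\Gamma$ is virtually the fundamental group of a compact 3-manifold. Such groups are residually finite and virtually torsion-free \cite{AFW}. This provides the $\Gamma_j$.

The manifold $Q=N/\Gamma_j$ has no spherical boundary component. Hence $\chi(Q)=\chi(\partial Q)/2\leq0$, with equality exactly when $\partial Q$ is empty or toroidal. Since $\Gamma_j$ is torsion-free, the Poincar\'e conjecture implies that all prime summands of $Q$ have infinite fundamental group. The claim follows from Theorem~\ref{LL}, because $\bt(\Gamma_j)=[\Gamma:\Gamma_j]\,\bt(\Gamma)$.
\end{proof}

We discard finitely many $\Gamma_j$, so that all quotients are regular, and simplicial where appropriate. The obstruction to being a limit of spheres is now easy to obtain.

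\begin{lemma}\label{obstruction}
Let $X$ be a simply connected simplicial complex, periodic under a group $\Gamma$ with subgroups $\Gamma_j$ as in Lemma~\ref{tower}. If $X$ is a local limit of finite simplicial complexes $Y_n$ with $b_1(Y_n)=0$, then $\bt(\Gamma)=0$.
\end{lemma}
\begin{proof}
The sequence $Y_1,\,X/\Gamma_1,\,Y_2,\,X/\Gamma_2,\dots$ converges locally to $X$. By Theorem~\ref{elek}, $b_1(X/\Gamma_j)/[\Gamma:\Gamma_j]$ tends to $0$. By L\"uck's approximation theorem \cite{Luck}, this ratio tends to $\bt(\Gamma)$.
\end{proof}

\section{From Arbitrary Cellulations to Bounded Ones}\label{bounded}

We have no control over the covers provided by Theorem~\ref{fibre}, and hence none over the fibres and handlebodies that we will use. This section provides the means to keep the complexity bounded nevertheless. Cooper and Thurston \cite{CT} showed that closed orientable 3-manifolds have triangulations of uniformly bounded degree. We need a relative version, as well as a filling of spheres of linear size.

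\begin{lemma}\label{disc}
A cycle of length $d$ bounds a cellulated disc with $O(d)$ cells, no new boundary vertices, and complexity bounded by an absolute constant.
\end{lemma}
\begin{proof}
If $d\leq6$, use a single 2-cell. Otherwise draw an inner cycle of length $\lceil d/2\rceil$, join its $i$th vertex to the $(2i-1)$th vertex of the outer cycle, and recurse.
\end{proof}

\begin{lemma}\label{ball}
For every $c$ there is a $C$ such that each cellulation $G$ of $\BS^2$ of complexity at most $c$ is the boundary of a cellulated 3-ball of complexity at most $C$ with at most $C|G|$ cells.
\end{lemma}
\begin{proof}
Call two cellulations $G,G'$ of $\BS^2$ \emph{$b$-close} if they have a common subdivision $H$ such that each cell of $G$, and each cell of $G'$, contains at most $b$ cells of $H$. In this case we can cellulate $\BS^2\times[0,2]$ as follows. Place $G$, $H$ and $G'$ at heights $0$, $1$ and $2$. Then add the products of the cells of $G$ with $(0,1)$, and those of the cells of $G'$ with $(1,2)$. This \emph{layer} has $O(b|G|)$ cells. Its complexity is bounded in terms of $b$ and the complexities of $G$ and $G'$.

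We claim that there is an absolute constant $c_0$ with the following property. If $|G|$ is large in terms of $c$, then there are cellulations $G_1,G_2$ such that $G_2$ has complexity at most $c_0$, we have $|G_2|\leq|G|/2$, and $G_1$ is $b$-close to both $G$ and $G_2$. Here $b$ and the complexity of $G_1$ are bounded in terms of $c$.

The claim implies the lemma. Indeed, we apply it repeatedly, with $c=c_0$ from the second round on, and stack the layers. Their sizes decrease geometrically. When a sphere of bounded size is reached, we fill it with one 3-cell.

To prove the claim, let $m$ be an absolute constant, to be fixed below. A spanning tree of the dual graph of $G$ has maximum degree at most $c$. So it can be partitioned into subtrees having between $m$ and $(c+1)m$ vertices. Delete the edges of $G$ that are dual to edges of these subtrees. We obtain a connected plane graph with $f\leq|G|/m$ faces, each of which is made of at most $(c+1)m$ faces of $G$. As $|G|$ is large, we have $f\geq3$.

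Repeatedly delete vertices of degree 1, and then suppress the vertices of degree 2. The resulting plane multigraph $J$ has $f$ faces and minimum degree at least 3, so it has fewer than $3f$ edges. Let $G_1$ be the second barycentric subdivision of the cell structure given by $J$. This is a triangulation with $|G_1|\leq Kf$, for an absolute constant $K$.

The degrees and face lengths of $J$ are bounded in terms of $c$ and $m$, and hence so is the complexity of $G_1$. Fix the positions of the vertices of $G_1$ on the edges of $J$. Up to isomorphism, there are then only boundedly many possibilities for a face of $J$, together with the parts of $G$ inside it and the marked points on its boundary. For each possibility we choose a common subdivision with $G_1$ that adds no further boundary vertices. This shows that $G_1$ is $b$-close to $G$, for a bounded $b$.

Finally, obtain $G_2$ from $G_1$ by truncating each vertex of degree $d$ to a $d$-gon, and subdividing this polygon by Lemma~\ref{disc}. The complexity of $G_2$ is at most an absolute constant $c_0$, and $|G_2|\leq K'|G_1|$ for an absolute constant $K'$. As the degrees $d$ are bounded, $G_2$ is $b$-close to $G_1$ after increasing $b$. Choosing $m\geq2KK'$ gives $|G_2|\leq|G|/2$.
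\end{proof}

The next lemma uses a local version of the blow-up of vertices and edges in \cite[\S5.2]{GK}, where the balls $P_v$ and $P_{uv}$ below are called pineapples and bananas.

\begin{lemma}\label{repair}
For every $c$ there is a $C$ with the following property. Let $P$ be a compact cellulated 3-manifold, and let $U$ be a subcomplex such that each cell outside $U$ is incident with at most $c$ cells. Then $P$ has a cellulation of complexity at most $C$, obtained by replacing only cells within distance 2 of $U$. The number of new cells is bounded in terms of $c$ and the number of replaced cells.
\end{lemma}
\begin{proof}
Barycentrically subdivide all closed cells that meet $U$. Call a vertex of the result \emph{bad} if it lies in $U$, and call an edge \emph{bad} if both its ends are. All cells containing a bad vertex are simplices. Every other vertex lies in boundedly many cells, where `boundedly' always means in terms of $c$.

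Write $x_v$ for the barycentric coordinate of a vertex $v$. For each bad vertex $v$ and each bad edge $uv$, consider the balls
\[
P_v=\{x_v\geq\tfrac34\},\qquad
P_{uv}=\{x_u+x_v\geq\tfrac9{10},\ x_u\leq\tfrac34,\ x_v\leq\tfrac34\}.
\]
The only intersections among them are the discs $P_u\cap P_{uv}$. For instance, $P_{uv}$ and $P_{uw}$ are disjoint because a common point would have $x_u\geq\frac45$.

Cutting these balls out of a simplex leaves either nothing or a convex polytope with at most 14 facets. We take as cells these polytopes and their faces, the balls, the discs $P_u\cap P_{uv}$, and the intersections of the balls and discs with $\partial P$.

Each new vertex lies either in the interior of a triangle or on an edge that is not bad. Consequently, every vertex and every edge now lies in boundedly many cells. Only the discs $P_u\cap P_{uv}$ and $P_v\cap\partial P$, and the balls, can have many faces. Subdivide these discs by Lemma~\ref{disc}. The boundary of each ball then has bounded complexity, and we cellulate the ball by Lemma~\ref{ball}.
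\end{proof}

\section{From Compact 3-Manifolds to Punctured Spheres}\label{punct}

The following theorem is the common core of our results.

\begin{theorem}\label{core}
Let $N_j$ be compact, connected, orientable, prime, cellulated 3-manifolds, with infinite fundamental groups and with empty or toroidal boundary. Suppose that they converge locally to $T$, and that $T$ is almost surely simply connected. Then $T$ is a local limit of punctured spheres.
\end{theorem}

We first deal with cyclic covers of fibred manifolds, and then reduce the general case to this one.

\subsection{Step 1: Doubling a cyclic cover}

Suppose that $N$ fibres over the circle with connected fibre $F$. Let $\widehat N\cong F\times\R$ be the corresponding infinite cyclic cover. We root $\widehat N$ at a lift of a uniformly random cell of $N$; the choice of the lift does not affect the isomorphism type.

\begin{lemma}\label{double}
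For every $c$ there is a $C$ with the following property. If $N$ is a compact, connected, orientable, fibred 3-manifold with a cellulation of complexity at most $c$, then $\widehat N$ is a local limit of punctured spheres of complexity at most $C$.
\end{lemma}
\begin{proof}
Throughout this proof, $O(1)$ denotes a quantity that may depend on $N$ but not on the integer $k$.

Fix a triangulation $N'$ that subdivides $N$ and contains $F$ as a subcomplex. Let $F_i=F\times\{i\}$, $i\in\Z$, be the lifts of $F$ to $\widehat N$. Subdivide each closed cell of $\widehat N$ that meets $F_0\cup F_k$ as prescribed by $N'$. Now $Z_k=F\times[0,k]$ is a subcomplex. For each cell of $N$ it contains $k+O(1)$ unaltered lifts, and it contains $O(1)$ further cells.

Let $D_k$ be obtained from two copies of $Z_k$ by identifying the two copies of $F_k$ via the identity. Both ends of $D_k$ are copies of the triangulated surface $F_0=F$. The point of doubling is that there is a homeomorphism
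\[
D_k\cong F\times[0,2k]
\]
which restricts to the identity of $F$ at \emph{both} ends. Indeed, we use the product structure of $Z_k$ on the first copy, and its reflection on the second.

Let $\overline F$ be the closed orientable surface obtained by capping the boundary circles of $F$ with discs. Fix a Heegaard splitting $\BS^3=H_1\cup_{\overline F}H_2$. Fix also triangulations of $H_1$ and $H_2$ that extend the triangulation of $F$. Attach $H_1$ and $H_2$ to the two ends of $D_k$ along $F$, and call the result $P_k$. By the above, $P_k$ is homeomorphic to
\[
H_1\cup(\overline F\times[0,2k])\cup H_2\cong\BS^3
\]
with one open ball removed for each capping disc. So $P_k$ is a punctured sphere. Note that $H_1$ and $H_2$ do not depend on $k$.

Let $U$ be the subcomplex of $P_k$ generated by $H_1$, $H_2$, the cells created by subdivision, and the cells whose boundary was subdivided. There are $O(1)$ cells within any fixed distance of $U$. A cell far from $U$ has the same surroundings as the corresponding cell of $\widehat N$. Hence $P_k$ converges locally to $\widehat N$ as $k\to\infty$.

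Every cell outside $U$ is incident with at most $c$ cells. So Lemma~\ref{repair} lowers the complexity of $P_k$ to a constant $C$ that depends only on $c$, by changing $O(1)$ cells. By (L1), the limit is not affected.
\end{proof}

\subsection{Step 2: Drilling a short curve}

Closed 3-manifolds need not fibre virtually. The next lemma avoids this problem at a negligible cost.

\begin{lemma}\label{drill}
Let $M$ be a closed, connected, orientable, aspherical 3-manifold with a cellulation of complexity at most $c$. By removing and adding $O(|M|^{1/3})$ cells, we can turn $M$ into a connected irreducible 3-manifold bounded by a torus. Its complexity and the implied constant are bounded in terms of $c$.
\end{lemma}
\begin{proof}
Give each simplex of the barycentric subdivision of $M$ the metric of a regular Euclidean simplex with unit edges. The volume is then $O(|M|)$. As $M$ is aspherical, Gromov's systolic inequality \cite[Theorem 0.1.A and Appendix 2]{Gromov} yields a non-contractible loop of length $O(|M|^{1/3})$. Since the complexity is bounded, this loop is homotopic to a closed walk with $O(|M|^{1/3})$ edges in the 1-skeleton of $M$. A shortest non-contractible closed walk $\gamma$ is a simple closed curve.

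Subdivide the closed cells meeting $\gamma$ twice barycentrically, and remove the open simplices having a vertex on $\gamma$. What remains is the exterior $E$ of the knot $\gamma$. As $M$ is irreducible, every sphere in $E$ bounds a ball in $M$. This ball cannot contain $\gamma$, because $\gamma$ is not contractible. Thus $E$ is irreducible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{core}]
We have $|N_j|\to\infty$, for otherwise $T$ would be isomorphic to some $N_j$, which is not simply connected. Each $N_j$ is either $\BS^2\times\BS^1$, or irreducible with non-empty toroidal boundary, or closed and aspherical. In the last case we replace $N_j$ by the manifold given by Lemma~\ref{drill}. By (L1), the new sequence still converges to $T$, and it has complexity at most some $c$.

By Theorem~\ref{fibre}, each $N_j$ now has a connected finite cover that fibres over the circle. We may take the fibre to be connected, and the complexity is still at most $c$. Let $\widehat N_j$ be the corresponding infinite cyclic cover. It is a covering space of $N_j$, and its root projects to a uniformly random cell of $N_j$. So $\widehat N_j$ converges to $T$ by Lemma~\ref{covers}.

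By Lemma~\ref{double}, each $\widehat N_j$ is a local limit of punctured spheres of complexity at most $C$, where $C$ does not depend on $j$. The theorem follows from (L2).
\end{proof}

\section{From Punctured Spheres to Spheres and 2-Complexes}\label{finish}

Suppose that $P_n$ converges locally to $T$. Call a cell of $P_n$ \emph{typical} if its 2-ball occurs at the root of $T$ with positive probability. Since there are only finitely many possible 2-balls, all but $o(|P_n|)$ cells are typical.

\begin{lemma}\label{tospheres}
Let $T$ be a random rooted triangulation of a 3-manifold without boundary. If $T$ is a local limit of punctured spheres $P_n$, then it is a local limit of triangulations of $\BS^3$.
\end{lemma}
\begin{proof}
A 2-cell in $\partial P_n$ lies in only one 3-cell, so it is not typical. Hence $\partial P_n$ has $o(|P_n|)$ cells. Fill each boundary sphere using Lemma~\ref{ball}. As the size of the filling is linear, we add only $o(|P_n|)$ cells. By (L1), we obtain cellulations of $\BS^3$ that converge to $T$.

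In such a cellulation, let $A$ consist of the typical cells all of whose faces are typical. Each of them is a simplex. No two of them have the same vertex set, as this would be visible in the 2-ball of a typical vertex. So $A$ is a simplicial subcomplex, and it misses only $o(|P_n|)$ cells. Triangulate away from $A$, and apply (L1) again.
\end{proof}

\begin{lemma}\label{tocomplexes}
Let $X$ be as in Theorem~\ref{cayley}. If the coloured complex $N(X)$ is a local limit of punctured spheres $P_n$, then $X$ is a local limit of finite, simply connected, simplicial 2-complexes embeddable in $\BS^3$.
\end{lemma}
\begin{proof}
We imitate the retraction of $N(X)$ to $X$ wherever this is possible. First delete all typical caps from $P_n$. Deleting open 3-cells does not change the fundamental group.

Let $\mathcal E$ be the set of cells $e$ of $P_n$ that have the colour of the surface $S$, and such that $e$ and all cells containing $e$ are typical. Each $e\in\mathcal E$ is a face of exactly one cylinder cell $\hat e$ of dimension $\dim e+1$, and $\hat e$ determines $e$. Any other cell containing $e$ is either a deleted cap, or is $e'$ or $\hat e'$ for some $e'\in\mathcal E$ that properly contains $e$.

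We can therefore remove the pairs $(e,\hat e)$, $e\in\mathcal E$, in order of decreasing dimension, and each removal is an elementary collapse. Let $Y_n$ be the 2-skeleton of what remains. It is simply connected, and it is contained in $P_n$, hence in $\BS^3$.

The complex $Y_n$ consists of all cells of $P_n$ that have the colour of $X$, and $o(|P_n|)$ others. The former make up a proportion of $P_n$ that tends to a positive limit. Hence $Y_n$ converges locally to $X$. To make it simplicial, we triangulate away from the subcomplex of typical cells that have the colour of $X$ and have only typical faces, as in Lemma~\ref{tospheres}.
\end{proof}

\section{Concluding remarks}\label{conc}

It remains to deduce the statements of the introduction.

\begin{proof}[Proof of Theorem~\ref{aspherical}]
By Lemma~\ref{covers} we may pass to orientable covers. Closed orientable aspherical 3-manifolds are prime and have infinite fundamental group. So Theorem~\ref{core} and Lemma~\ref{tospheres} apply.
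\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $T$ be periodic under $\Gamma$, and take subgroups $\Gamma_j$ as in Lemma~\ref{tower}. If $M/\Gamma_j$ is prime, then it is aspherical or $\BS^2\times\BS^1$, and so $M$ has at most two ends. Otherwise $\Gamma_j$ is a free product of infinite groups, and $M$ has infinitely many ends. By Theorem~\ref{special} and Lemma~\ref{tower}, $M$ is thus the Cantor 3-sphere if and only if $\bt(\Gamma)>0$.

If $\bt(\Gamma)>0$, then Lemma~\ref{obstruction} shows that $T$ is not a limit of 3-spheres. If $\bt(\Gamma)=0$, we apply Theorem~\ref{core} to the manifolds $M/\Gamma_j$, followed by Lemma~\ref{tospheres}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cayley}]
By Lemma~\ref{thicken}, we can apply Lemma~\ref{tower} to $N(X)$. The implication \ref{c1} $\to$ \ref{c2} is trivial, and \ref{c2} $\to$ \ref{c3} is Lemma~\ref{obstruction}. Lemma~\ref{tower} gives \ref{c3} $\to$ \ref{c4}, and Theorem~\ref{LL} gives its converse. For \ref{c3} $\to$ \ref{c1}, apply Theorem~\ref{core} to the coloured manifolds $N(X)/\Gamma_j$, followed by Lemma~\ref{tocomplexes}.
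\end{proof}

\begin{proof}[Proof of Corollary~\ref{threeconn}]
If \ref{c1} holds, then every ball of $X$ occurs in a complex that has a planar rotation system. By compactness, $X$ has one too. In view of Theorem~\ref{cayley}, it now suffices to show that any planar rotation system $\sigma$ of $X$ is $\Gamma$-invariant.

Let $g\in\Gamma$. By Whitney's theorem on the unique embedding of 3-connected planar graphs, $g\sigma$ agrees with $\sigma$ or with its reverse on each link. Every edge lies in at least three triangles, so its cyclic order differs from the reversed one. Hence the same alternative holds at adjacent vertices, and therefore at all vertices.
\end{proof}

Theorem~\ref{aspherical} needs a supply of finite approximations to start from. Beyond the periodic case we do not know whether the Betti number is the only obstruction.

\begin{question}
Let $T$ be a unimodular random triangulation of a simply connected open 3-manifold, with bounded degrees and vanishing first $\ell^2$-Betti number. Must $T$ be a local limit of triangulations of $\BS^3$?
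\end{question}

Our construction gives no information about convexity.

\begin{question}
Is every periodic triangulation of $\R^3$ a local limit of boundaries of convex 4-polytopes?
\end{question}

\end{document}
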